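\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\sloppy

\title{A Single Polynomial Code for Distributed Computing with Straggling Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the latency-load tradeoff of Li, Maddah-Ali and Avestimehr for distributed matrix multiplication with straggling servers. The matrix is written as the coefficients of a symmetric polynomial, and each server stores that polynomial with one variable fixed. Whichever servers finish first can then shuffle as if there had been no stragglers. One multicast rule and one interpolation thus replace the concatenated code and the greedy multi-round shuffle of the original proof. The resulting load never exceeds the original one, and it does not depend on the number of stragglers. We also shorten the proof of the accompanying outer bound, and obtain a constant multiplicative gap along the whole tradeoff.
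\end{abstract}

\section{Introduction}
Coding can accelerate distributed matrix multiplication in two ways. Repeating each Map task on several servers allows the results to be shuffled by coded multicasts~\cite{cdc}. Encoding the Map tasks with a Maximum Distance Separable (MDS) code removes the need to wait for the slowest servers~\cite{lee}. Li, Maddah-Ali and Avestimehr~\cite{lma} concatenated the two codes. Their main theorem gives a communication load $L(q)$ that is achievable using only the fastest $q$ of $K$ servers, each storing a fraction $\mu$ of the matrix.

Most of the work in their proof is caused by the damage that stragglers do to the repetition pattern. A coded row is placed on $r=\lfloor\mu q\rfloor$ servers, but fewer copies may survive. One must then classify the rows by their number of surviving copies, count each class, run a multicast round for each class, find the class at which to stop, and choose between two ways of finishing. The later treatments known to us retain this class-by-class shuffle. Zhang and Simeone~\cite{zs} optimize the rates of the two codes and improve the last round, while Severinson, Graell i Amat and Rosnes~\cite{sgr} change the outer code.

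In this paper, we prove the theorem with a storage design whose pattern cannot be damaged. Every set of $r$ servers shares one value of a symmetric polynomial in $r$ variables, and the values shared \emph{inside} any set of $q$ servers determine the polynomial. Only these values are shuffled, and each has all $r$ of its copies. There is therefore one class of values and one round, with load $N(\frac1r-\frac1q)\le L(q)$ for $N$ output vectors. The proof occupies Section~\ref{sec:general}. Its only algebraic input is that a nonzero polynomial of degree $d$ has at most $d$ roots.

Both ingredients come from earlier work. The storage rule is the key distribution scheme of Blundo \emph{et al.}~\cite{blundo}, whose two-variable case appears in Blom's scheme~\cite{blom} and in product-matrix regenerating codes~\cite{rsk}. The multicast rule is that of~\cite{jcm,cdc}, which builds on coded caching~\cite{man} and is also used in each round of~\cite{lma}.

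The closest related idea arises in caching with offline users. There, Ma and Tuninetti~\cite{mt} multicast only among the active users, at the price of extra memory, and Tuninetti~\cite{tun} has recently embedded classical caching schemes in that model by means of Reed--Muller codes. Written in the elementary symmetric functions, our code is a punctured Reed--Muller code, so it may well coincide with a placement in~\cite{tun}; we have not compared the two in detail. We claim no novelty for the code or for the idea of embedding. Our contribution is the resulting proof and strengthening of the theorems of~\cite{lma}.

\section{Problem Formulation}
\subsection{System Model}
We use the model of~\cite{lma}. Let $\mathbb F=\mathbb F_{2^T}$. The task is to compute the $N$ columns of ${\bf Y}={\bf AX}$, where ${\bf A}\in\mathbb F^{m\times n}$ and ${\bf X}\in\mathbb F^{n\times N}$. There are $K$ servers, all of which know ${\bf X}$. For a storage size $\frac1K\le\mu\le1$, Server~$k$ holds ${\bf E}_k{\bf A}$, where ${\bf E}_k\in\mathbb F^{\mu m\times m}$ is chosen before the computation.

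As in~\cite{lma}, the field is large enough for the code, and $m$ and $N$ are large and divisible as the scheme requires. For us this means $2^T\ge K$, $q\mid N$ and $r\binom qr\mid m$. Remark~\ref{rem:size} relaxes the conditions on $T$ and $m$.

\subsection{Distributed Computing Model}
\noindent{\bf Map Phase:} Server~$k$ computes ${\bf Z}_k={\bf E}_k{\bf AX}$. The $K$ run times are i.i.d., and the $q$th smallest has mean
\begin{equation}
D(q)=\mu Ng(K,q)
\end{equation}
for a given function $g$. The phase is stopped once a set $\mathcal Q$ of servers has finished, and the other servers take no further part. The columns of ${\bf Y}$ are divided equally among the servers in $\mathcal Q$. We write ${\bf AX}_k$ for the share of Server~$k$, where ${\bf X}_k$ consists of $N/|\mathcal Q|$ columns of ${\bf X}$.

\noindent{\bf Shuffle Phase:} Each Server~$k\in\mathcal Q$ multicasts a function of ${\bf Z}_k$ to the rest of $\mathcal Q$. The length of this message does not depend on the data.

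\noindent{\bf Reduce Phase:} Each Server~$k\in\mathcal Q$ must obtain ${\bf AX}_k$ as a function of ${\bf Z}_k$ and the messages.

\begin{definition}
The \emph{latency} $D$ is the mean duration of the Map phase. The \emph{load} $L$ is the mean number of bits multicast, divided by $mT$. The \emph{latency-load region} is the closure of the set of pairs $(D,L)$ attained by correct schemes.\footnote{Convex combinations are obtained in~\cite{lma} by sharing among schemes with different storage designs. We formalize this as time sharing: the scheme may be drawn at random before the storage is filled.} \hfill$\Diamond$
\end{definition}

\subsection{Illustrating Example}\label{sec:old}
Let $K=6$, $q=4$, $\mu=\frac12$ and $N=12$. The scheme of~\cite{lma} gives each of the $15$ pairs of servers a batch of $m/10$ MDS-coded rows, so that any $10$ batches suffice for decoding. A server in $\mathcal Q$ has $5$ batches and needs the results of $5$ more. Only $3$ of these can come from pairs inside $\mathcal Q$ and be multicast with gain $2$. The other $2$ have lost a copy to a straggler and need a separate, uncoded round. The load is $12(\frac3{20}+\frac2{10})=4.2$. For larger $r$, there can be up to $r$ classes of batches to handle.

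\section{Main Results}
The first theorem is the main theorem of~\cite{lma}, together with the sharper load that our proof gives. The second contains the outer bound of~\cite{lma}.

For $q\in\{\lceil\frac1\mu\rceil,\ldots,K\}$, put
\begin{equation*}
r=\lfloor\mu q\rfloor,\qquad \bar\mu=\frac rq,\qquad
B_j=\frac{\binom{q-1}{j}\binom{K-q}{r-j}}{\frac qK\binom Kr},
\end{equation*}
and let $s_q$ be the least positive integer $s$ such that $\sum_{j=s}^rB_j\le1-\bar\mu$. The load in~\cite[Theorem~1]{lma} is\footnote{When $s_q=1$, the entry $B_0/0$ is read as $+\infty$. Reading $0/0$ as $0$ gives the same value. Indeed, if $B_0=0$, Vandermonde's identity gives $\sum_{j\ge1}B_j=\frac{K-r}q\ge1-\bar\mu$, so the first entry of the minimum is already $0$.}
\begin{equation}\label{eq:L}
L(q)=N\sum_{j=s_q}^{r}\tfrac{B_j}{j}
+N\min\Big\{1-\bar\mu-\sum_{j=s_q}^{r}B_j,\tfrac{B_{s_q-1}}{s_q-1}\Big\}.
\end{equation}

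\begin{theorem}\label{thm:main}
For each $q\in\{\lceil\frac1\mu\rceil,\ldots,K\}$, the latency $D(q)$ is achievable with the load
\begin{equation}\label{eq:L0}
L_0(q)=N\,\frac{1-\bar\mu}{r}\le L(q).
\end{equation}
The lower convex envelopes of the points $(D(q),L_0(q))$ and of the points $(D(q),L(q))$ both lie in the latency-load region.
\end{theorem}

The proof is in Section~\ref{sec:scheme}.

\begin{remark}
The load $L_0(q)$ does not involve $K$. It equals the load of~\cite{cdc} for a system of $q$ servers with storage size $\bar\mu$ and no stragglers. For the parameters of Section~\ref{sec:old} it is $3$, compared with $4.2$ in~\cite{lma} and $3.8$ in~\cite{zs}. \hfill$\square$
\end{remark}

\begin{remark}
The quantities $B_j$ and $s_q$ play no role in the scheme. They enter only when we check the inequality in~\eqref{eq:L0}, and that check does not use the formula for $B_j$. \hfill$\square$
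\end{remark}

\begin{theorem}\label{thm:converse}
Let $n\ge\min\{m,N\}$. Every scheme that waits for the fastest $q$ servers has load at least
\begin{equation}\label{eq:lower}
\underline L(q)=N\max_{1\le t\le q-1}\frac{t\,(1-\min\{t\mu,1\})}{q-t},
\end{equation}
where $\underline L(1)=0$. If $q$ is drawn independently of the run times, then $(D,L)$ lies on or above the lower convex envelope of the points $(D(q),\underline L(q))$, $\lceil\frac1\mu\rceil\le q\le K$.
\end{theorem}

The proof is in Section~\ref{sec:converse}.

\begin{remark}
The bound in~\cite[Theorem~2]{lma} has $q/\lceil q/t\rceil$ in place of the leading factor $t$, so it is implied by~\eqref{eq:lower}. The proof in~\cite{lma} treats the same stopping rules. It also assumes tacitly that ${\bf Y}$ can be any $m\times N$ matrix, which is our condition on $n$. \hfill$\square$
\end{remark}

\begin{remark}
A constant gap for all parameters was left open in~\cite[Remark~6]{lma}. In the setting of Theorem~\ref{thm:converse}, the Appendix obtains a gap of at most $4$ when $\mu q$ is an integer, and at most $8$ in general. \hfill$\square$
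\end{remark}

\section{Proposed Coded Scheme}\label{sec:scheme}
We begin with the parameters of Section~\ref{sec:old}. The general proof that follows does not rely on this example.

\subsection{Example: $m=12$, $N=12$, $K=6$ and $\mu=\frac12$}
Let $q=4$ and choose distinct $\alpha_1,\ldots,\alpha_6\in\mathbb F$. Cut ${\bf A}$ into six blocks of two rows, named ${\bf A}_{ab}={\bf A}_{ba}$ for $a,b\in\{0,1,2\}$, and put
\begin{equation*}
{\bf P}(u,v)=\sum_{a,b=0}^2{\bf A}_{ab}\,u^av^b.
\end{equation*}
Server~$k$ stores the three coefficients of ${\bf P}(\alpha_k,v)$, which take up six rows. By symmetry, Servers~$k$ and~$l$ can both form ${\bf C}_{kl}={\bf P}(\alpha_k,\alpha_l)$.

Suppose that $\mathcal Q=\{1,2,3,4\}$. With superscripts denoting rows, Servers~1, 2 and~3 respectively send
\begin{gather*}
({\bf C}_{13}{\bf X}_2)^{(1)}\oplus({\bf C}_{12}{\bf X}_3)^{(1)},\\
({\bf C}_{23}{\bf X}_1)^{(1)}\oplus({\bf C}_{12}{\bf X}_3)^{(2)},\\
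({\bf C}_{23}{\bf X}_1)^{(2)}\oplus({\bf C}_{13}{\bf X}_2)^{(2)}.
\end{gather*}
The other three triples in $\mathcal Q$ do likewise. Server~1 then has ${\bf C}_{kl}{\bf X}_1$ for all distinct $k,l\in\mathcal Q$. For each $k\in\mathcal Q$, these are three values of the quadratic ${\bf P}(\alpha_k,v){\bf X}_1$. Interpolating in $v$ and then in $u$ gives ${\bf AX}_1$. In all, $4\cdot3\cdot3=36$ symbols are sent, so the load is $3$.

\subsection{General Scheme}\label{sec:general}
Fix $q$, so that $1\le r\le q$, and choose distinct $\alpha_1,\ldots,\alpha_K\in\mathbb F$.

\smallskip
\noindent{\bf Storage Design.} A symmetric polynomial in $r$ variables, of degree at most $q-r$ in each, has one free coefficient for each multiset of $r$ exponents from $\{0,\ldots,q-r\}$. There are $\binom qr$ such multisets. Cut ${\bf A}$ into $\binom qr$ equal blocks of rows, and let ${\bf P}(u_1,\ldots,u_r)$ be the symmetric polynomial with these blocks as its free coefficients.

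Server~$k$ stores the free coefficients of ${\bf P}(\alpha_k,u_2,\ldots,u_r)$, which are linear combinations of the blocks. This polynomial is symmetric in $r-1$ variables, so they take up $\binom{q-1}{r-1}m/\binom qr=\bar\mu m\le\mu m$ rows. Any spare rows are set to zero.

\smallskip
\noindent{\bf Map Phase Execution.} Let $\mathcal Q$ be the fastest $q$ servers, so that the latency is $D(q)$. For a set $\mathcal T=\{k_1,\ldots,k_r\}$ of $r$ servers, write ${\bf C}_{\mathcal T}={\bf P}(\alpha_{k_1},\ldots,\alpha_{k_r})$. By symmetry, the order does not matter. Server~$k\in\mathcal Q$ has computed the polynomial ${\bf P}(\alpha_k,u_2,\ldots,u_r){\bf X}$, so it knows ${\bf C}_{\mathcal T}{\bf X}$ whenever $k\in\mathcal T$.

\smallskip
\noindent{\bf Coded Shuffle.} Do the following for every $\mathcal S\subseteq\mathcal Q$ of size $r+1$. For $k\in\mathcal S$, the matrix ${\bf C}_{\mathcal S\setminus\{k\}}{\bf X}_k$ is known to the other $r$ members of $\mathcal S$. Cut it into $r$ equal pieces $V_{k,i}$, indexed by $i\in\mathcal S\setminus\{k\}$. Each Server~$i\in\mathcal S$ multicasts
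\begin{equation*}
\bigoplus_{k\in\mathcal S\setminus\{i\}}V_{k,i}.
\end{equation*}
Server~$k\in\mathcal S\setminus\{i\}$ knows every term other than $V_{k,i}$, so it learns that term too. Letting $i$ vary, it obtains ${\bf C}_{\mathcal S\setminus\{k\}}{\bf X}_k$. The load is
\begin{equation*}
(r+1)\binom q{r+1}\cdot\frac1{r\binom qr}\cdot\frac Nq
=\frac{N(q-r)}{rq}=L_0(q).
\end{equation*}

\smallskip
\noindent{\bf Reduce.} Server~$k$ now knows ${\bf C}_{\mathcal T}{\bf X}_k$ for every $\mathcal T\subseteq\mathcal Q$ of size $r$: from the Map phase if $k\in\mathcal T$, and from $\mathcal S=\mathcal T\cup\{k\}$ otherwise. We claim that these values determine the polynomial ${\bf PX}_k$, whose coefficients are the blocks of ${\bf AX}_k$.

If not, some entry of the difference of two candidates is a polynomial $f\ne0$, of degree at most $q-r$ in each variable, that vanishes at every $r$-tuple of distinct elements of $\{\alpha_i:i\in\mathcal Q\}$. Substitute distinct elements of this set for $u_1,\ldots,u_r$, one at a time. At each step at least $q-r+1$ elements are unused, and at most $q-r$ of them can turn the current nonzero polynomial into zero. So we can keep it nonzero to the end, a contradiction.

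\smallskip
\noindent{\bf Comparison with $L(q)$.} Let $\delta=1-\bar\mu-\sum_{j=s_q}^rB_j\ge0$. We have $s_q\le r+1$, and if $s_q>1$ then $B_{s_q-1}>\delta$ by the minimality of $s_q$. Hence the minimum in~\eqref{eq:L} is at least $\delta/r$, and
\begin{equation*}
L(q)\ge\frac Nr\Big(\sum_{j=s_q}^rB_j+\delta\Big)=L_0(q).
\end{equation*}
Dummy bits raise the load to $L(q)$ if desired. Since $D$ and $L$ are both means, time sharing over $q$ gives the convex envelopes. This proves Theorem~\ref{thm:main}. \hfill$\blacksquare$

\begin{remark}\label{rem:size}
The scheme works for any $r\in\{1,\ldots,q\}$, and stores a fraction $r/q$ of the rows to which it is applied. Either of the conditions on $T$ and $m$ can be relaxed.
\begin{itemize}
\item If $2^T<K$, choose $e$ with $2^{Te}\ge K$, take $m$ divisible by $er\binom qr$, and read each group of $e$ rows of ${\bf A}$ as one row over $\mathbb F_{2^{Te}}$. This identification is $\mathbb F$-linear and commutes with multiplication by ${\bf X}$, so the storage and the load are unchanged.
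\item If $m$ leaves a remainder $m_0$ modulo $r\binom qr$, apply the scheme to $m-m_0$ rows. The number of spare rows at a server is an integer that is at least $m_0/q$. This is enough to apply the scheme with $r=1$ to the last $m_0$ rows, padded with zero rows to a multiple of $q$. The extra load is at most $N(m_0+q)/m$, which vanishes as $m$ grows. \hfill$\square$
\end{itemize}
\end{remark}

\section{Converse}\label{sec:converse}
We prove Theorem~\ref{thm:converse} by averaging cut-set bounds, as in~\cite{lma}. The standard step of fixing the unwanted outputs lets us work with one output assignment instead of several.

Fix $\mathcal Q$ of size $q$, and let Server~$k$ send $R_kmT$ bits. Since $n\ge\min\{m,N\}$, every $m\times N$ matrix occurs as ${\bf Y}$. The matrices ${\bf Z}_k={\bf E}_k{\bf Y}$, $k\in\mathcal Q$, must determine ${\bf Y}$, so $q\ge\lceil\frac1\mu\rceil$.

Take $\mathcal T\subset\mathcal Q$ of size $t$, with $1\le t\le q-1$. Let the $tN/q$ columns of ${\bf Y}$ assigned to $\mathcal T$ be arbitrary, and set the others to zero. For each free column, the servers in $\mathcal T$ together compute $t\mu m$ symbols. These symbols and the messages from $\mathcal Q\setminus\mathcal T$ determine all the free columns. Counting bits and dividing by $mT$ gives
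\begin{equation*}
t\mu\cdot\frac{tN}q+\sum_{k\in\mathcal Q\setminus\mathcal T}R_k\ge\frac{tN}q.
\end{equation*}
Averaging over all $\mathcal T$ of size $t$, we get
\begin{equation*}
\frac{q-t}q\sum_{k\in\mathcal Q}R_k\ge\frac{tN}q(1-t\mu).
\end{equation*}
The load is also nonnegative, so~\eqref{eq:lower} follows. If $q$ is random and independent of the run times, then $D=\mathbb E\{D(q)\}$ and $L\ge\mathbb E\{\underline L(q)\}$, which proves the last assertion. \hfill$\blacksquare$

\appendix
We show that the latency $D(q)$ is achievable with load at most $4\underline L(q)$ when $\mu q$ is an integer, and at most $8\underline L(q)$ in general. The factor $8$ then also holds between the convex envelopes.

\noindent\emph{Proof.} If $\mu=1$, the load $L_0(q)$ is zero. Let $\mu<1$, and let $t$ be an integer nearest to $\frac1{2\mu}$. Then
\begin{equation*}
t(1-t\mu)=\frac1{4\mu}-\mu\Big(t-\frac1{2\mu}\Big)^2\ge\frac{1-\mu^2}{4\mu}>0.
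\end{equation*}
In particular $0<t<\frac1\mu\le q$, so this $t$ is allowed in~\eqref{eq:lower}, and
\begin{equation*}
\underline L(q)\ge\frac{N(1-\mu)}{4\mu q}.
\end{equation*}

\noindent 1) If $\mu q=r$, the right-hand side is $L_0(q)/4$.

\noindent 2) If $\mu q=r+\theta$ with $0<\theta<1$, apply the scheme with parameter $r+1$ to a fraction $\theta$ of the rows and with parameter $r$ to the rest, taking $m$ such that both parts divide evenly. Both parts use the same $\mathcal Q$ and the same output assignment. The storage size is $\frac{r+\theta}q=\mu$, and the load is
\begin{equation*}
N\theta\,\frac{1-\frac{r+1}q}{r+1}+N(1-\theta)\frac{1-\frac rq}{r}\le\frac{N(1-\mu)}r.
\end{equation*}
Since $\mu q<2r$, this is at most $8\underline L(q)$. \hfill$\blacksquare$

\end{document}
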